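\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\X}{\mathsf X}
\newcommand{\N}{\mathsf N}
\newcommand{\J}{\mathsf J}
\newcommand{\n}{\mathsf n}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\sigma\tau}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Existence and uniqueness of quadratic harnesses}
\author{Claude}
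\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J25}

\begin{document}
\begin{abstract}
Processes with linear regressions and quadratic conditional variances depend on five parameters $\eta,\theta,\sigma,\tau,\gamma$. For $\st<1$ and $-1\le\gamma\le1-2\sqrt{\st}$ we find a necessary and sufficient condition for existence, and we prove uniqueness assuming only second moments. For all other admissible $\sigma,\tau,\gamma$, uniqueness fails for some $\eta,\theta$. This disproves the uniqueness conjecture for quadratic harnesses and determines the triples $(\sigma,\tau,\gamma)$ for which it holds.
\end{abstract}
\maketitle

\section{Introduction}
We consider square integrable processes $(X_t)_{t\ge0}$ with
\begin{equation}\label{cov}
E(X_t)=0,\qquad E(X_sX_t)=\min\{s,t\}.
\end{equation}
Let $\F_s$, $\G_u$, $\G_{s,u}$ be the $\sigma$-fields generated by the process on $[0,s]$, on $[u,\infty)$, and on both sets. Put $\Delta_{s,u}=\frac{X_u-X_s}{u-s}$ and $\widetilde\Delta_{s,u}=\frac{uX_s-sX_u}{u-s}$. The admissible parameters are $\eta,\theta\in\mathbb R$, $\sigma,\tau\ge0$ and $-1\le\gamma\le1+2\sqrt{\st}$. They define
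\begin{gather*}
K(a,b)=1+\theta a+\eta b+\tau a^2+\sigma b^2-(1-\gamma)ab,\\
d(s,u)=u(1+\sigma s)+\tau-\gamma s,
\end{gather*}
and $d(s,u)>0$ for $0\le s<u$. The process is a \emph{quadratic harness} if it satisfies \eqref{cov} and the following two assumptions.

\begin{assumption}
For $0\le s<t<u$, with $\mathbf a=\mathbf a(t|s,u)=\frac{u-t}{u-s}$ and $\mathbf b=1-\mathbf a$,
\begin{equation}\label{LR}
E(X_t|\G_{s,u})=\mathbf aX_s+\mathbf bX_u.
\end{equation}
\end{assumption}

\begin{assumption}
For $0\le s<t<u$,
\begin{equation}\label{QV}
\Var(X_t|\G_{s,u})=\frac{(u-t)(t-s)}{d(s,u)}K(\Delta_{s,u},\widetilde\Delta_{s,u}).
\end{equation}
\end{assumption}

Bryc and Weso\l owski \cite{BW}, who write $q$ for $\gamma$, proved existence and uniqueness for $\sigma=\tau=\gamma=0$ and $1+\eta\theta\ge0$. This was extended to $\sigma=\tau=0$, $1+\eta\theta\ge\max\{\gamma,0\}$ in \cite{BMW08}. Later constructions cover $\gamma=-\st$ \cite{BMW11}, a large part of the range $-1<\gamma<1-2\sqrt{\st}$ \cite{BW10}, and examples with $\gamma=1\pm2\sqrt{\st}$ \cite{Bbeta,BM}. The associated orthogonal polynomials are studied in \cite{BMW07,Sz}.

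The uniqueness statements in \cite{BMW11,BW10} assume infinite supports and moments of all orders. Finiteness of all moments is known for $\st=0$ \cite[Theorem 2.5]{BMW07}. For small $\st>0$ and $\gamma\le1-2\sqrt{\st}$ it is conjectured in \cite{Bint}, where Weso\l owski's stronger conjecture of boundedness for $\gamma<1-2\sqrt{\st}$ is also recorded. Conjecture 1.6 in the arXiv version of \cite{BW12} asserts that the five parameters always determine the process.

To state our results, define
\begin{gather*}
\la_0=0,\qquad \la_{n+1}=\frac{1+\gamma\la_n}{1-\st\la_n},\\
R(\la)=(1-\st\la^2)^2+\la(\eta+\sigma\theta\la)(\theta+\tau\eta\la).
\end{gather*}

\begin{theorem}\label{T1}
Suppose that
\begin{equation}\label{range}
\st<1,\qquad -1\le\gamma\le1-2\sqrt{\st}.
\end{equation}
A quadratic harness exists if and only if
\begin{equation}\label{crit}
R(\la_1)R(\la_2)\cdots R(\la_n)\ge0\quad\text{for all }n\ge1.
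\end{equation}
It is unique in law, it is Markov, and it has moments of all orders. If $\gamma<1-2\sqrt{\st}$, then each $X_t$ is bounded.
\end{theorem}

\begin{theorem}\label{T2}
If admissible $\sigma,\tau,\gamma$ do not satisfy \eqref{range}, then for some $\eta,\theta$ there are uncountably many quadratic harnesses with distinct laws. If $|1-\gamma|<2\sqrt{\st}$, this holds for a non-empty open set of $(\eta,\theta)$, and the processes can be chosen Markov.
\end{theorem}

In the setting of \cite{BW} we have $R(\la_n)=1+\eta\theta$ for $n\ge1$, so Theorem \ref{T1} contains the existence and uniqueness theorems of that paper. It also confirms the two conjectures from \cite{Bint} mentioned above for harnesses on $[0,\infty)$, for every $\st<1$.

Section \ref{S2} constructs the process under \eqref{crit}. Section \ref{S3} completes the proof of Theorem \ref{T1}; its main step derives a Pearson-type equation for the conditional laws from second moments alone. Section \ref{S4} proves Theorem \ref{T2}.

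We shall use several direct consequences of the assumptions. Given \eqref{LR}, formula \eqref{QV} is equivalent to
\begin{equation}\label{QV2}
E(X_t^2|\G_{s,u})=\mathbf AX_s^2+\mathbf BX_sX_u+\mathbf CX_u^2+\tfrac{(u-t)(t-s)}{d(s,u)}(1+\theta\Delta_{s,u}+\eta\widetilde\Delta_{s,u}),
\end{equation}
where $\mathbf A=\mathbf a\frac{d(t,u)}{d(s,u)}$, $\mathbf B=\mathbf a\frac{(1+\gamma)(t-s)}{d(s,u)}$, $\mathbf C=\mathbf b\frac{d(s,t)}{d(s,u)}$. Write $K(a,x-ta)=c_ta^2+\ell_t(x)a+k(x)$, so that
\[
c_t=d(t,t),\quad \ell_t(x)=\theta-\eta t-(2\sigma t+1-\gamma)x,\quad k(x)=1+\eta x+\sigma x^2.
\]
Taking $u\to\infty$ or $s=0$ shows that $X_t$ is a martingale, $X_t/t$ is a reverse martingale, and
\begin{equation}\label{one}
\Var(X_t|\F_s)=\frac{t-s}{1+\sigma s}k(X_s),\qquad \Var(X_s|\G_t)=\frac{s(t-s)}{t+\tau}K(X_t/t,0).
\end{equation}
Finally, for $r<s<t$ the conditional mean of $\Delta_{r,s}\Delta_{s,t}$ given $\G_{r,t}$ is $\Delta_{r,t}^2-K(\Delta_{r,t},\widetilde\Delta_{r,t})/d(r,t)$. Thus
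\begin{equation}\label{prod}
d(r,t)E(\Delta_{r,s}\Delta_{s,t}|\G_{r,t})=(1+\sigma r)(t-r)\Delta_{r,t}^2-\ell_r(X_r)\Delta_{r,t}-k(X_r).
\end{equation}

\section{Existence}\label{S2}
In Sections \ref{S2} and \ref{S3} we assume \eqref{range}. If $\gamma+\st>0$, the map $\la\mapsto(1+\gamma\la)/(1-\st\la)$ is increasing and sends $[0,(\st)^{-1/2})$ into $[1,(\st)^{-1/2})$. Otherwise it sends $[0,1]$ into $[\frac{1+\gamma}{1-\st},1]$. Hence $\st\la_n^2<1$, and $\la_n>0$ for $n\ge1$ unless $\gamma=-1$, when the sequence is $0,1,0,1,\dots$. For $\mathsf E=\left(\begin{smallmatrix}\gamma-1&-\tau\\ \sigma&0\end{smallmatrix}\right)$, the matrix $(I+\mathsf E)^n$ is a positive multiple of $I+\la_n\mathsf E$. Therefore
\begin{equation}\label{add}
\la_{m+n}=\frac{\la_m+\la_n-(1-\gamma)\la_m\la_n}{1-\st\la_m\la_n}.
\end{equation}

\subsection{Moments}
We start from the commutation equation of \cite{BMW07},
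\begin{equation}\label{rel}
\x\y-\gamma\y\x=1+\theta\x+\eta\y+\tau\x^2+\sigma\y^2.
\end{equation}
Let $\y$ be multiplication by $y$ on $\mathbb R[y]$, and let $\x1=0$. Applied to $y^n$, equation \eqref{rel} reads
\begin{equation}\label{rec}
\x(\y-\tau\x-\theta)y^n=(\gamma\y\x+k(\y))y^n.
\end{equation}
Since $1-\st\la_n>0$, this defines $\x$ recursively, and $\x y^n=\sigma\la_ny^{n+1}+\cdots$. Here and below, dots denote terms of lower degree.

Put $\X_t=t\x+\y$ and $\N=\x\y-\y\x$. Clearly $\X_t=\mathbf a\X_s+\mathbf b\X_u$. By expanding, as in \cite{BMW07}, one sees that \eqref{rel} is equivalent to \eqref{QV2} for the operators $\X_t$, with the product ordered as $\X_s\X_u$. It is also equivalent to
\begin{equation}\label{relt}
c_t\x^2=(1+\sigma t)\N-\ell_t(\X_t)\x-k(\X_t),\qquad\text{where }\N=[\x,\X_t].
\end{equation}
We have $\X_s^n1=\prod_{j<n}(1+\sigma s\la_j)\,y^n+\cdots$. So for $s\ge0$ and $x\in\mathbb R$ there is a unique linear functional $\xi_{s,x}$ on $\mathbb R[y]$ such that $\xi_{s,x}(f(\X_s)1)=f(x)$ for all polynomials $f$. The numbers $\xi_{s,x}(\X_t^n1)$ will be the moments of the transition probabilities. Their positivity depends on the polynomials $v_m=\N^m1$.

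\begin{lemma}\label{Lv}
Let $h_m=\sigma\la_{2m}$, $g_m=\la_m\frac{\eta+\sigma\theta\la_m}{1-\st\la_m^2}$ and $\x_m=\x-h_m\y-g_m$. Then
\begin{equation}\label{vm}
\x_mv_m=0,\qquad (1-\tau h_m)v_{m+1}=K(h_m\y+g_m,\y)v_m.
\end{equation}
In particular, $\xi_{0,0}(v_{m+1})$ is a positive multiple of $R(\la_1)\cdots R(\la_m)$.
\end{lemma}

\begin{proof}
Commuting \eqref{rel} with $\x$ and with $\y$ gives
\begin{equation}\label{comm}
(\x-\sigma\y-\eta)\N=\N(\gamma\x+\sigma\y),\qquad(\tau\x+\gamma\y+\theta)\N=\N(\y-\tau\x).
\end{equation}
Let $h=\sigma\la_{2m+1}$. Subtracting $h$ times the second identity from the first, we get
\[
\big((1-\tau h)(\x-h_{m+1}\y)-\eta-\theta h\big)\N=(\gamma+\tau h)\N(\x-h_m\y).
\]
Hence $\x_mv_m=0$ follows by induction from
$(1-\tau h)g_{m+1}=\eta+\theta h+(\gamma+\tau h)g_m$.
To check this identity put $l=\la_m$ and $l'=\la_{m+1}$. By \eqref{add} and $\gamma l=l'(1-\st l)-1$, the products of $1-\st ll'$ with $\la_{2m+1}$, $1-\tau h$ and $l(\gamma+\tau h)$ are, respectively,
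\[
l(1-\st l'^2)+l'(l'-l),\qquad(1-\st l)(1-\st l'^2),\qquad(l'-1)(1-\st l^2).
\]
So both sides equal $l'(1-\st l)(\eta+\sigma\theta l')/(1-\st ll')$.

Now $\x^2v_m=(h_m\y+g_m)^2v_m+h_mv_{m+1}$, and \eqref{rel} gives the second part of \eqref{vm}. Finally, $\xi_{0,0}$ is evaluation at $y=0$, and $K(g_m,0)=R(\la_m)/(1-\st\la_m^2)^2$.
\end{proof}

\begin{lemma}\label{LH}
Fix $0\le s<t$ and $x$, and write $\xi=\xi_{s,x}$, $\X=\X_t$. Then
\[
D_n^{(m)}:=\det\big[\xi(\X^{i+j}v_m)\big]_{i,j=0}^n=C_{n,m}\,\xi(v_m)\xi(v_{m+1})\cdots\xi(v_{m+n}).
\]
Here $C_{n,m}=0$ if $\gamma=-1$ and $n\ge2$, and $C_{n,m}>0$ otherwise. If all $\xi(v_j)\ge0$, then for each $m$ the numbers $\xi(\X^nv_m)$, $n\ge0$, are the moments of a non-negative measure.
\end{lemma}

\begin{proof}
Let $s_0=s$ and $s_{i+1}=(\gamma s_i-\tau)/(1+\sigma s_i)$. The formula for $(I+\mathsf E)^i$ and \eqref{add} give
\[
s_i=s-\frac{\la_ic_s}{1+\sigma s\la_i}\le s,\qquad
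1+\sigma\la_ns_i=\frac{(1-\st\la_n\la_i)(1+\sigma s\la_{n+i})}{1+\sigma s\la_i}>0.
\]
Write \eqref{relt} as $(c_t\x+(\gamma-\sigma t)\X+\theta-\eta t)\x=(1+\sigma t)\x\X-k(\X)$, and note that $c_t+(\gamma-\sigma t)(t-s_i)=(1+\sigma s_i)(t-s_{i+1})$. Starting from $\xi\x=\xi(\X-x)/(t-s)$, we get by induction $\xi\X^i\x=\xi(\X^{i+1}/(t-s_i)+\cdots)$. Thus
\begin{equation}\label{left}
\xi\X^i\x_m=\xi(e_i\X^{i+1}+\cdots),\qquad e_i=\frac{1+h_ms_i}{t-s_i}>0.
\end{equation}

Suppose for the moment that $\sigma>0$ and $\gamma+\st\ne0$. Then $\N y^n=\sigma(\la_{n+1}-\la_n)y^{n+2}+\cdots$ has degree $n+2$, so $v_m$ has degree $2m$. The recursion \eqref{rec}, with $y^nv_m$ in place of $y^n$, shows that $V_m=\mathbb R[y]v_m$ is invariant under $\x$. It has the basis $\X^jv_m$, $j\ge0$. Solving \eqref{comm} for $\N\y$ shows that $\N V_m\subset V_{m+1}$. Since $[\x_m,\X]$ is a multiple of $\N$ and $\x_mv_m=0$, we have $\x_m\X^jv_m\in V_{m+1}$. Comparing leading coefficients and using \eqref{add}, we obtain
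\begin{gather*}
\x_m\X^jv_m=(d_j\X^{j-1}+\cdots)v_{m+1},\\
d_j=\la_j\,\frac{1-\st\la_{2m}}{1-\st\la_{2m}\la_j}\cdot\frac{(1+\sigma t\la_{2m})(1+\sigma t\la_{2m+1})}{1+\sigma t\la_{2m+j}}.
\end{gather*}
Pair the functionals $\xi,\xi\x_m,\dots,\xi\X^{n-1}\x_m$ with $v_m,\X v_m,\dots,\X^nv_m$. The first column of the resulting matrix is $(\xi(v_m),0,\dots,0)$, so
\begin{equation}\label{Hrec}
e_0\cdots e_{n-1}D_n^{(m)}=\xi(v_m)\,d_1\cdots d_n\,D_{n-1}^{(m+1)}.
\end{equation}
By continuity \eqref{Hrec} holds throughout \eqref{range}, and the determinant formula follows.

Let all $\xi(v_j)\ge0$. If $\xi(v_m)=0$, then all $\xi(\X^nv_m)$ vanish by \eqref{left}. Otherwise the Hankel determinants are all positive, or are positive up to some index and zero afterwards. In both cases the sequence is a moment sequence, and in the second case the measure has finite support \cite[Theorem 1.2]{ST}; see also \cite{BS}.
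\end{proof}

\subsection{One dimensional distributions}
Under \eqref{crit}, the two lemmas provide a probability measure $\pi_t$ with moments $\xi_{0,0}(\X_t^n1)$. We show that it has compact support, except possibly when $\gamma=1-2\sqrt{\st}$.

Call the parameters \emph{regular} if $\gamma>-1$ and $(\sigma,\tau,\gamma)\ne(0,0,1)$. Then $c_t>0$ for $t>0$. For regular parameters and fixed $0\le s<t$, $x$, put
\begin{gather*}
J_+(y)=\frac{\ell_t(y)}{1+\gamma},\qquad J_-(y)=J_+(y)+\frac{2c_t(y-x)}{(1+\gamma)(t-s)},\qquad p(y)=\frac{\ell_t(y)^2-4c_tk(y)}{(1+\gamma)^2},\\
\Phi_z(y)=(y-z)^2-p(y),\qquad P_z(y)=(y-z-J_-(y))(y-z+J_+(y)).
\end{gather*}
Then $p(y)=\delta y^2+p_1y+p_0$ with $\delta=((1-\gamma)^2-4\st)/(1+\gamma)^2\ge0$. The slopes of $J_-$ and $J_+$ are $j_-$ and $-j_+$, where $j_\pm\ge0$ and $j_-+j_+>0$.

Expand $P_z/\Phi_z=1+\sum_{n\ge1}Q_nz^{-n}$. With $r^2=p(y)$, partial fractions give
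\begin{equation}\label{Qn}
Q_n(y)=\frac{(r+J_-)(r-J_+)(y+r)^{n-1}-(r-J_-)(r+J_+)(y-r)^{n-1}}{2r}.
\end{equation}
Thus $Q_{n+2}=2yQ_{n+1}-(y^2-p)Q_n$, and $Q_n$ is a polynomial of degree $n$ with a positive leading coefficient. For $\delta=0$ this coefficient is $j_-+j_++(n-1)j_-j_+$. For $\delta>0$ it is positive because
\begin{equation}\label{dom}
|(j_--\sqrt\delta)(j_+-\sqrt\delta)|<(j_-+\sqrt\delta)(j_++\sqrt\delta).
\end{equation}

\begin{lemma}\label{Lb}
For regular parameters, $\xi_{s,x}(Q_n(\X_t)1)=0$ for all $n\ge1$. If $\delta>0$, every probability measure which integrates all $Q_n$ to zero has compact support.
\end{lemma}

\begin{proof}
Let $\X=\X_t$ and $\J=(2c_t\x+\ell_t(\X))/(1+\gamma)$. Then \eqref{relt} becomes
\begin{equation}\label{J2}
\J^2=[\J,\X]+p(\X),
\end{equation}
that is, $(\X-z+\J)(\X-z-\J)=\Phi_z(\X)$. Both factors are invertible as formal Laurent series in $1/z$, so
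\[
(\X-z-\J)\Phi_z(\X)^{-1}(\X-z+\J)=1.
\]
The first claim follows since $\xi_{s,x}\J=\xi_{s,x}J_-(\X)$ and $\J1=J_+(\X)1$.

Let $\delta>0$. For large $|y|$ choose $r$ in \eqref{Qn} with the sign of $y$. By \eqref{dom} there are $\eps,L>0$ such that $Q_n(y)\ge\eps y^n$ for $|y|\ge L$ and all even $n$. On $[-L,L]$ the recurrence gives $|Q_n|\le C^n$. So the even moments grow at most geometrically.
\end{proof}

\subsection{Transition probabilities}
One boundary case will be obtained as a limit.

\begin{lemma}\label{Llim}
Let $X^{(n)}$ be quadratic harnesses whose parameters converge, and suppose that $(X^{(n)}_1)^2$ is uniformly integrable. Then a subsequence converges in finite dimensional distributions to a quadratic harness with the limiting parameters.
\end{lemma}

\begin{proof}
The martingale and reverse martingale properties give uniform integrability of $(X_t^{(n)})^2$ for every $t$. A subsequence converges at rational times, and hence at all times, since $E(X^{(n)}_t-X^{(n)}_s)^2=|t-s|$. Formula \eqref{cov} passes to the limit. So do \eqref{LR} and \eqref{QV2}, tested against bounded continuous functions of finitely many coordinates.
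\end{proof}

\begin{proposition}\label{Pex}
If \eqref{crit} holds, then a quadratic harness exists.
\end{proposition}

\begin{proof}
Suppose first that $\gamma<1-2\sqrt{\st}$, or that some $R(\la_n)=0$. By Lemmas \ref{LH} and \ref{Lb}, $\pi_t$ has compact support. Let $f_m(x)=\xi_{s,x}(v_m)$, so that $v_m=f_m(\X_s)1$. The compactly supported signed measure $f_m\pi_s$ has the moments $\xi_{0,0}(\X_s^nv_m)$. By Lemma \ref{LH} these are the moments of a non-negative measure, so $f_m\pi_s$ is non-negative. Therefore $\xi_{s,x}(v_m)\ge0$ for all $m$ and all $x$ in the support of $\pi_s$.

For such $x$, a second application of Lemma \ref{LH} gives a probability measure $P_{s,t}(x,dy)$ with moments $\xi_{s,x}(\X_t^n1)$. These integrate against $\pi_s$ to the moments of $\pi_t$. If $\pi_t$ is carried by $[-L,L]$, then integrating $\sum_n(y/2L)^{2n}$ shows that $P_{s,t}(x,\cdot)$ is carried by $[-2L,2L]$ for $\pi_s$-almost every $x$. So it is determined by its moments, it is measurable in $x$, and $\pi_sP_{s,t}=\pi_t$.

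For $t_1<\dots<t_n$, the measure $\pi_{t_1}(dx_1)P_{t_1,t_2}(x_1,dx_2)\cdots P_{t_{n-1},t_n}(x_{n-1},dx_n)$ has compact support and mixed moments $\xi_{0,0}(\X_{t_1}^{k_1}\cdots\X_{t_n}^{k_n}1)$. These measures are therefore consistent. The operator forms of \eqref{LR} and \eqref{QV2} give these two identities tested against polynomials, which suffices by the Weierstrass theorem. Formula \eqref{cov} follows from $\x1=0$ and $\x y=k(y)$.

It remains to treat $\gamma=1-2\sqrt{\st}$ with all $R(\la_n)>0$. Here $\la_n=n/(1+(n-1)\sqrt{\st})$ increases to $(\st)^{-1/2}\le\infty$. Since $R$ is a polynomial, it is positive on $[\la_{n_0},(\st)^{-1/2})$ for some $n_0$. Decrease $\gamma$ slightly. This does not change $R$. The new sequence is increasing, stays below $(\st)^{-1/2}$, and its terms up to index $n_0+1$ are close to the old ones. Hence \eqref{crit} still holds. The fourth moments of the corresponding processes are continuous in $\gamma$, so Lemma \ref{Llim} applies.
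\end{proof}

\section{Uniqueness}\label{S3}
Let $(X_t)$ be any quadratic harness with parameters satisfying \eqref{range}. The main result of this section is the following analogue of the Pearson equation for Askey--Wilson weights.

\begin{proposition}\label{PP}
Suppose that the parameters are regular and $0\le s<t$. Define $P_z$ with $x=X_s$. Then for $z=iL$ and all sufficiently large $L$,
\begin{equation}\label{Pearson}
E\Big(\frac{P_z(X_t)}{\Phi_z(X_t)}\Big|\F_s\Big)=1.
\end{equation}
\end{proposition}

The formal series used in Lemma \ref{Lb} are not available here, because we do not yet know that higher moments exist. We use analytic continuation instead. Since $\Phi_{iL}(y)=y^2-p(y)-L^2-2iLy$, there is $\eps>0$ such that
\begin{equation}\label{Phi}
|\Phi_{iL}(y)|\ge\eps\big(L^2+L|y|+|y^2-p(y)|\big)\qquad\text{for real $y$ and large $L$.}
\end{equation}

\subsection{Operators at a fixed time}
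Fix $t>0$ and write $X=X_t$. Functions of $X$ will also be regarded as multiplication operators. For $0\le r<t$ put
\[
H_rY=E(\Delta_{r,t}Y|\F_r),\qquad N_rY=(t-r)E(\Delta_{r,t}^2Y|\F_r).
\]
A family bounded by $C(1+X_r^2)$ is uniformly integrable. It therefore has a weak $L^1$ limit, denoted $\Lim$, along a fixed ultrafilter with $r\uparrow t$. Uniformly bounded factors which converge in probability can be taken out of $\Lim$.

Put $HY=\Lim H_rY$ whenever $|H_rY|\le C(1+X_r^2)$, and $NY=\Lim N_rY$ for complex $Y\in L^\infty(\F_t)$. By \eqref{one}, $(1+X^2)^{-1}N$ is a bounded positive operator on $L^\infty(\F_t)$. For Markov processes with all moments, $H$ corresponds to the commutator of the generator with multiplication by $X$, which was studied in \cite{BW15}.

Let $\V$ consist of those $Y\in L^\infty(\F_t)$ for which $E(WY)=0$ whenever
\begin{equation}\label{W}
u<t,\qquad W\in L^1(\F_u),\qquad E(W|\G_u)=0.
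\end{equation}
Let $\D$ consist of those $Y\in\V$ for which $|H_rY|\le C(1+|X_r|)$, with $C$ independent of $r$. Put $\D_1=\D+X\D+H\D$.

\begin{lemma}\label{LD}
\textup{(i)} The space $\V$ contains $1$ and is invariant under bounded functions of $X$ and under $(1+X^2)^{-1}N$. For $Y\in\V$ we have $|E(NY)|\le CE((1+X^2)|Y|)$.

\textup{(ii)} $H$ is defined on $\D_1$, and on $\D$ we have
\[
HX-XH=N,\qquad c_tH^2=(1+\sigma t)N-\ell_t(X)H-k(X).
\]

\textup{(iii)} A rational function of $X$ which vanishes at infinity and has no real poles maps $\D_1$ into $\D$.
\end{lemma}

\begin{proof}
Let $W$ satisfy \eqref{W} and let $Y\in\V$. We claim that
\begin{equation}\label{zeta}
E(W\zeta Y)=0\quad\text{if $\zeta$ is $\sigma(X_r:u\le r\le t)$-measurable and $W\zeta\in L^1$.}
\end{equation}
If $\zeta$ is bounded and depends only on times up to $u'<t$, then $W\zeta$ satisfies \eqref{W} with $u'$. The general case follows by approximation, since $X_r\to X$ in $L^2$.

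(i) Invariance follows from \eqref{zeta} with $\zeta=f(X)$ and with $\zeta=(t-r)\Delta_{r,t}^2/(1+X_r^2)$. Next, take for $W$ the difference between $X_s$ or $X_s^2$ and its conditional mean given $\G_{r,u}$, multiplied by a bounded $\F_r$-measurable variable. Let $u\uparrow t$. We find that the two-sided formulas on $[r,t]$ remain valid after multiplication by $Y\in\V$ and conditioning on $\F_r$. The formulas on $[0,t]$ give
\[
E(N_rY)=E\Big(\big(\tfrac{t-r}{t^2}X^2+\tfrac r{t+\tau}K(X/t,0)\big)Y\Big),
\]
which proves the bound.

(ii) Let $Y\in\D$. By the same observation $H_rY$ is a martingale in $r$. It converges in $L^2$ to $HY$, and $|HY|\le C(1+|X|)$. We have $H_r(XY)=X_rH_rY+N_rY$. Also \eqref{prod} gives
\[
d(r,t)E(\Delta_{r,s}H_sY|\F_r)=(1+\sigma r)N_rY-\ell_r(X_r)H_rY-k(X_r)E(Y|\F_r).
\]
As $s\uparrow t$, the left side tends to $d(r,t)H_r(HY)$. Since $\inf_rd(r,t)>0$, the operator $H$ is defined on $\D_1$. Taking $\Lim$ gives both identities.

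(iii) It suffices to treat $f(x)=1/(x-w)$ with $w\notin\mathbb R$. For $Z\in\D_1$ the variable $fZ$ is bounded. It lies in $\V$: for $Z=HY$ use \eqref{zeta} with $\zeta=f(X_r)\Delta_{r,t}$ and let $r\uparrow t$. Finally, $H_r(fZ)=f(X_r)(H_rZ-N_r(fZ))$ is bounded by $C(1+|X_r|)$.
\end{proof}

Put $J=(2c_tH+\ell_t(X))/(1+\gamma)$ and $M=2c_tN/(1+\gamma)$. The operator $M$ is positive. As in \eqref{J2}, on $\D$ we have
\begin{equation}\label{JM}
JX-XJ=M,\qquad J^2=M+p(X).
\end{equation}

\subsection{The Pearson equation}
Fix $s<t$ and an $\F_s$-measurable $U$ such that $U$ and $UX_s$ are bounded. Let $\varphi,\chi$ be Lipschitz functions with compact support. Let $\psi\ge0$ be continuous, compactly supported, and equal to $1$ near their supports. Both $f=\varphi$ and $f=\chi$ satisfy
\[
|f(y)-f(x)|\le C|y-x|\big(\psi(x)+\psi(y)/(1+|x|)\big).
\]
Hence $\varphi=\varphi(X)$ belongs to $\D$, and
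\begin{equation}\label{est1}
|J\varphi|\le C\big(\psi+(1+|X|)^{-1}M\psi\big).
\end{equation}
For $Y\in\D$,
\[
E(U\chi HY)=E(U\Delta_{s,t}\chi Y)-\Lim E\big(U\Delta_{r,t}(\chi(X)-\chi(X_r))Y\big).
\]
The right side makes sense for all $Y\in L^\infty(\F_t)$. We use it to extend
\[
\Lambda_a(Y)=E\big(U\chi\,(X-z-aJ)Y\big)
\]
to a bounded functional on $L^\infty(\F_t)$, polynomial in $a$ and $z$. If $|Y|\le Y^*\in\V$, then by Lemma \ref{LD}(i), locally uniformly in $a,z$,
\begin{equation}\label{est2}
|\Lambda_a(Y)|\le CE\big(\psi Y^*+\psi MY^*+M(\psi Y^*)\big)\le C'E\big(\psi(Y^*+MY^*)\big).
\end{equation}

The next lemma is a version of Jacobson's identity $\mu(\mu+BA)^{-1}=1-B(\mu+AB)^{-1}A$.

\begin{lemma}\label{LJ}
Let $z=z(a)$ and $\mu=\mu(a)$ be complex polynomials, and let $\Theta=(X-z)^2-a^2p(X)+\mu$. Suppose that at $a=0$ the polynomial $\Theta$ has no real zeros. Put
\begin{align*}
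Y_n(a)&=\big(a(a-1)\Theta^{-1}M\big)^n\Theta^{-1}(X-z+aJ)\varphi,\\
Z_n(a)&=\big(a(a+1)\Theta^{-1}M\big)^n\Theta^{-1}\varphi.
\end{align*}
Then for small $|a|$,
\begin{equation}\label{Jac}
\sum_{n\ge0}\Lambda_a(Y_n(a))+\mu\sum_{n\ge0}E(U\chi Z_n(a))=E(U\chi\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Consider the system
\[
(X-z-aJ)Y+\mu Z=\varphi,\qquad(X-z+aJ)Z=Y
\]
for formal power series $Y,Z$ in $a$. At $a=0$ its matrix has determinant $\Theta$, and the entries of the inverse matrix are as in Lemma \ref{LD}(iii). So the system can be solved recursively with all coefficients in $\D$. By \eqref{JM},
\[
(\Theta-a(a-1)M)Y=(X-z+aJ)\varphi,\qquad(\Theta-a(a+1)M)Z=\varphi.
\]
These equations determine the coefficients of $Y$ and $Z$ uniquely. Thus $Y,Z$ are the Taylor series of $\sum Y_n(a)$ and $\sum Z_n(a)$, which converge in $L^\infty$ for small $|a|$. Multiply the first equation of the system by $U\chi$ and take expectations.
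\end{proof}

Each term of \eqref{Jac} is holomorphic in $a$ wherever $\Theta$ has degree two and no real zeros. Positivity of $M$ now improves the convergence of the series. Put $\rho=X^2+L^2$ and $\n=\rho^{-1}M$.

\begin{lemma}\label{LP}
For every $\kappa_0>0$ and all sufficiently large $L$, we have $\sum_n\kappa^nE(\psi\,\n^n\psi)<\infty$ for all $0\le\kappa<\kappa_0$ and all continuous $\psi\ge0$ with compact support.
\end{lemma}

\begin{proof}
The function $\kappa(a)=a(1+a)/(1-\delta a^2)$ has a positive derivative on $[0,\delta^{-1/2})$ and maps this interval onto $[0,\infty)$. Choose $a_0$ with $\kappa(a_0)=\kappa_0$. In Lemma \ref{LJ} take
\[
z=-a^2p_1/2,\qquad\mu=(1-\delta a^2)L^2+a^2p_0-z^2.
\]
Then $\Theta=(1-\delta a^2)\rho$. Let $L$ be so large that $\mu>0$ on $[0,a_0]$.

Let $\kappa_*$ be the infimum over $\psi$ of the radii of convergence of our series. It is positive, since $\n$ is bounded. Suppose $\kappa_*=\kappa(a_1)$ with $a_1<a_0$. Since $|\kappa(-a)|<\kappa(a)$ for $0<a\le a_0$, there is $a_2\in(a_1,a_0)$ such that $|\kappa(-a)|<\kappa_*$ on $[0,a_2]$. By \eqref{est1},
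\[
|Y_n(a)|\le C|\kappa(-a)|^n\,\n^n(\psi+\n\psi).
\]
By \eqref{est2}, the first series in \eqref{Jac} is therefore holomorphic near $[0,a_2]$.

Take $s=0$, $U=1$ and $\chi=\varphi\ge0$. Then \eqref{Jac} continues the power series $\sum_n\kappa^nE(\varphi\,\n^n\rho^{-1}\varphi)$ analytically along $[0,\kappa(a_2)]$. Its coefficients are non-negative, so by Pringsheim's theorem its radius of convergence is at least $\kappa(a_2)$. As $\varphi$ is arbitrary, $\kappa_*\ge\kappa(a_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PP}]
We first show that for $z=iL$, with $L$ large and independent of $U,\varphi,\chi$,
\begin{equation}\label{aone}
\Lambda_1\big(\Phi_z^{-1}(X-z+J)\varphi\big)=E(U\chi\varphi).
\end{equation}

Let $\delta\ne1$. Comparing coefficients, choose polynomials $z(a),\mu(a)$ such that $\Theta=\frac{1-\delta a^2}{1-\delta}\Phi_{iL}(X)$. Then $z(1)=iL$ and $\mu(1)=0$. Fix a path from $0$ to $1$ in $\mathbb C$ on which $\delta a^2\ne1$. By \eqref{Phi}, near this path $|\Theta|\ge\eps'\rho$ with $\eps'>0$ independent of $L$. By Lemma \ref{LP}, \eqref{est1} and \eqref{est2}, both series in \eqref{Jac} converge uniformly there when $L$ is large. So \eqref{Jac} holds at $a=1$, where it reduces to \eqref{aone}.

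Let $\delta=1$. Take $z=iL$ and $\mu=0$. For $0\le b\le1$ we have
\[
|bx^2-L^2-2iLx|^2=b^2x^4+(4-2b)L^2x^2+L^4.
\]
Hence $|\Theta|\ge\eps'((1-a)X^2+L|X|+L^2)$ for $0\le a\le1$ and large $L$. The function $w_a=(1-a)\rho/|\Theta|$ of $X$ is thus bounded by $1/\eps'$, and it tends to $0$ pointwise as $a\uparrow1$. By \eqref{est1}, $|Y_0(a)|\le C(\psi+\n\psi)$ uniformly in $a$, and so
\[
|Y_n(a)|\le Cw_a\,\eps'^{\,1-n}\,\n^n(\psi+\n\psi),\qquad n\ge1.
\]
As before, for large $L$ identity \eqref{Jac} extends along $[0,1)$. Let $a\uparrow1$. By \eqref{est2} and Lemma \ref{LD}(i), each term with $n\ge1$ tends to zero, and Lemma \ref{LP} gives a summable majorant. The term $n=0$ converges for the same reason, since $|Y_0(a)-Y_0(1)|$ is dominated by functions of $X$ which tend boundedly to zero. This proves \eqref{aone}.

The variable $Y=\Phi_z^{-1}(X-z+J)\varphi$ lies in $\D$, so $E(UHY)=E(U\Delta_{s,t}Y)$. Letting $\chi\to1$ in \eqref{aone}, we get
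\[
E\Big(U\,\frac{X-z-J_-(X)}{\Phi_z(X)}\,(X-z+J)\varphi\Big)=E(U\varphi).
\]
The product of $U$ and the fraction is bounded. Let $\varphi\to1$ boundedly, with Lipschitz constants tending to zero. Then $J\varphi\to J_+(X)$ in $L^1$, and \eqref{Pearson} follows.
\end{proof}

\subsection{Conditional laws}
We next show that the Pearson equation determines the law.

\begin{lemma}\label{LU}
Fix regular parameters, $s<t$ and $x$. There is at most one probability measure $\nu$ with finite variance such that $\int P_{iL}/\Phi_{iL}\,d\nu=1$ for all large $L$. It has all moments, and it has compact support if $\delta>0$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ has a finite moment of even order $n\ge2$. The recurrence for $Q_n$ gives
\[
\frac{P_z}{\Phi_z}=1+\sum_{j=1}^nQ_jz^{-j}+z^{-n}T_z,\qquad T_z=\frac{zQ_{n+1}-(y^2-p)Q_n}{\Phi_z}.
\]
By \eqref{Phi}, $|T_{iL}|\le C(1+y^n)$, and $T_{iL}\to0$ pointwise as $L\to\infty$. Hence $\int Q_j\,d\nu=0$ for $j\le n$, and $\int T_{iL}\,d\nu=0$. Now
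\[
-L^2\re T_{iL}=\frac{L^4Q_{n+2}+L^2(y^2-p)^2Q_n}{|\Phi_{iL}|^2}.
\]
This tends to $Q_{n+2}$. It is bounded below uniformly in $L$, because $Q_n$ and $Q_{n+2}$ have even degrees and positive leading coefficients. By Fatou's lemma the moment of order $n+2$ is finite. Thus all moments are finite, and the equations $\int Q_n\,d\nu=0$ determine them. For $\delta>0$, Lemma \ref{Lb} ends the proof.

Let $\delta=0$, and let $G$ be the Cauchy transform of the difference of two solutions. All moments of the difference vanish, so $|G(w)|\le C_m|w|^{-m}/\im w$ in the upper half-plane for every $m$. If $\Phi_z$ has distinct zeros $y_1,y_2$, partial fractions give
\begin{equation}\label{hom}
P_z(y_1)G(y_1)=P_z(y_2)G(y_2).
\end{equation}
We show that $G=0$ in each of three cases.

If $p_1\ne0$, put $y(\zeta)=p_1\zeta^2-p_0/p_1$ and $z=y(\zeta)+p_1\zeta$. The zeros are $y(\zeta)$ and $y(\zeta+1)$. Equation \eqref{hom} reads
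\[
A(\zeta)G(y(\zeta))=A(-1-\zeta)G(y(\zeta+1)),
\]
where $A(\zeta)=(p_1\zeta+J_-(y(\zeta)))(p_1\zeta-J_+(y(\zeta)))$ is a non-zero polynomial. By analyticity it holds in the quadrant $\re\zeta>0$, $p_1\im\zeta>0$. Since $|A(-1-\zeta)/A(\zeta)|=1+O(1/|\zeta|)$, iteration and the decay of $G$ give $G=0$.

If $p=r^2$ is a non-zero constant, \eqref{hom} reads $A_1(z)G(z-r)=A_2(z)G(z+r)$ for $\im z>|r|$. The polynomials $A_1,A_2$ are not both zero, because at most one of $J_\pm$ is constant. For real $r$, one of the ratios $A_1/A_2$, $A_2/A_1$ has modulus at most $1+O(1/|z|)$, and we iterate in the corresponding horizontal direction. For imaginary $r$, the coefficients of $A_1,A_2$ are conjugate, and we iterate upwards.

If $p=0$, the equation is $(J_-J_+G)'=(J_+-J_-)G$. If $J_-J_+=0$, this gives $G=0$. Otherwise $G'=gG$, where $g$ is a real rational function bounded at infinity. For $G\ne0$ we would get $\frac d{dL}\log|G(iL)|=O(1/L)$, contrary to the decay of $G$.
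\end{proof}

The next lemma follows the argument of \cite[Lemma 3.3]{BW}. It does not require regularity.

\begin{lemma}\label{LM}
If all moments are finite, then $E(X_t^n|\F_s)=\xi_{s,X_s}(\X_t^n1)$ for $s<t$.
\end{lemma}

\begin{proof}
This holds for $n\le1$. Assume it up to $n$, fix $s$, and let $e(t)$ be the difference of the two sides for $n+1$. Multiply \eqref{LR} by $X_u^n$ and \eqref{QV2} by $X_u^{n-1}$, condition on $\F_s$, and subtract the corresponding operator identities. With $b_n=\prod_{j<n}\frac{1+\sigma u\la_j}{1+\sigma t\la_j}$ we get
\[
b_ne(t)=\mathbf be(u),\qquad b_{n-1}e(t)=\mathbf Ce(u).
\]
The determinant is a non-zero multiple of $(1-\st\la_{n-1})(1+\sigma s\la_n)$, so $e=0$.
\end{proof}

Now let $\gamma=-1$, and write $\eta=\alpha-\sigma\beta$, $\theta=\beta-\tau\alpha$. Put
\[
Y_t=\frac{X_t^2-(\alpha t+\beta)X_t-t}{1+\sigma t}.
\]
By \eqref{one}, $Y_t$ is a martingale. Given \eqref{LR}, formula \eqref{QV2} is equivalent to
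\begin{equation}\label{Y}
E(Y_t|\G_{s,u})=\mathbf A'Y_s+\mathbf C'Y_u,\qquad\mathbf A'=\tfrac{1+\sigma s}{1+\sigma t}\mathbf A,\quad\mathbf C'=\tfrac{1+\sigma u}{1+\sigma t}\mathbf C=1-\mathbf A'.
\end{equation}
For very small $\st$, the fact that $X_t$ takes two values is \cite[Proposition 3.2]{Bint}.

\begin{lemma}\label{Lminus}
If $\gamma=-1$ and $\st<1$, then $Y_t=0$.
\end{lemma}

\begin{proof}
We first show that third moments are finite. For $0<s<t$ choose $b$ with $\frac{1+\sigma t}{1+\sigma s}<b<\frac{t+\tau}{s+\tau}$, and let $g(x)=\operatorname{sgn}(x)1_{|x|\le L}$. Checking signs gives
\[
X_sX_t(X_t-bX_s)\big(g(X_t)-g(bX_s)\big)\le0.
\]
By \eqref{one}, the expectation of the left side is
\[
\tfrac st\big(1-b\tfrac{s+\tau}{t+\tau}\big)E(|X_t|^3;|X_t|\le L)+\big(b-\tfrac{1+\sigma t}{1+\sigma s}\big)E(|X_s|^3;b|X_s|\le L)+O(1)
\]
as $L\to\infty$. So $X_t\in L^3$, and the martingale is $L^3$-continuous.

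Fix $r<t$ and let $\Gamma(s)=\Cov(X_s,Y_s|\G_{r,t})$. For $r<s<s'<t$, compute the conditional covariances of $(X_s,Y_{s'})$ and of $(Y_s,X_{s'})$ in two ways:
\[
\mathbf b(s|r,s')\Gamma(s')=\mathbf A'(s'|s,t)\Gamma(s),\qquad\mathbf C'(s|r,s')\Gamma(s')=\mathbf a(s'|s,t)\Gamma(s).
\]
Since $d(s,t)d(r,s')-d(s',t)d(r,s)=(1-\st)(s'-s)(t-r)\ne0$, we get $\Gamma=0$. With $r=t-2h$ and $s=t-h$ it follows that
\[
E\big((Y_s-Y_r)(X_t-X_s)\big|\G_{r,t}\big)=\big(\tfrac14+o(1)\big)(Y_t-Y_r)(X_t-X_r)\qquad(h\downarrow0).
\]
The left side is $o(h)$ in $L^1$. Indeed, $Y_s-Y_r$ equals $X_s-X_r$ times an affine function of $X_r$, plus $O((X_s-X_r)^2+h(1+X_s^2))$. The first part contributes $o(h)$ by \eqref{prod} and $L^3$-continuity. By \eqref{one}, the second contributes at most $ChE((1+X_s^2)|X_t-X_s|)=o(h)$.

For bounded Lipschitz $f$, formula \eqref{Y} on $[0,t]$ and the martingale property now give
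\[
\mathbf A'(r|0,t)E(Y_tf(X_t))=E\big((Y_t-Y_r)(f(X_t)-f(X_r))\big)=o(h).
\]
Since $\mathbf A'(r|0,t)$ is of exact order $h$, we have $E(Y_tf(X_t))=0$. Hence $Y_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Sufficiency of \eqref{crit} is Proposition \ref{Pex}. For uniqueness and the Markov property it is enough to show that the law of $X_t$ given $\F_s$ is almost surely determined by $s,t,X_s$ and the parameters.

For regular parameters this follows from Lemma \ref{LU} and Proposition \ref{PP}, applied to rational $L$ and extended by continuity. Taking $s=0$ gives the statements on moments and boundedness. For $\gamma=-1$, the variable $X_t$ takes two prescribed values by Lemma \ref{Lminus}, so its conditional law is determined by its conditional mean $X_s$.

For $(\sigma,\tau,\gamma)=(0,0,1)$, all moments are finite by \cite[Theorem 2.5]{BMW07}, and Lemma \ref{LM} gives the conditional moments. In \eqref{Hrec} we have $d_j=j$ and $e_i=1/(t-s)$. Unless the support is finite, the squared off-diagonal entries of the Jacobi matrix are thus $n(t-s)\xi(v_n)/\xi(v_{n-1})$. They are $O(n^2)$ by \eqref{vm}, so the moments determine the law by Carleman's criterion.

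It remains to show that \eqref{crit} is necessary. By Lemma \ref{LM}, the determinants $D_n^{(0)}$ for $s=x=0$ are non-negative. If $\gamma>-1$, Lemmas \ref{Lv} and \ref{LH} show that the first non-positive $R(\la_n)$, if there is one, is zero. This is \eqref{crit}.

If $\gamma=-1$, then \eqref{crit} says that $R(1)=(1-\st)^2(1+\alpha\beta)\ge0$. By \eqref{Y} and Lemma \ref{Lminus}, the process is also a quadratic harness with parameters $(\alpha,\beta,0,0,-1)$. So \eqref{one} gives $1+\alpha X_1\ge0$ and $1+\beta X_1\ge0$. The product of these variables has mean $1+\alpha\beta$.
\end{proof}

\section{Non-uniqueness}\label{S4}
If \eqref{range} fails, then $\st>0$, and there are three cases:
\[
|1-\gamma|<2\sqrt{\st},\qquad\gamma=1+2\sqrt{\st},\qquad(\gamma,\st)=(-1,1).
\]
After a rescaling $X_{ct}/\sqrt c$ we may assume $\sigma=\tau$. We begin with the first case. Define $T\in(0,\pi)$ and $\omega\in(0,2\pi-2T)$ by
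\[
1-\gamma=2\sigma\cos T,\qquad\omega=2\arg(1-\sigma e^{-iT}).
\]
As in \cite{BW10,Bbeta}, the process will come from a beta integral. Up to a change of coordinates, it starts in $(1,\infty)$ and ends in $(-\infty,-1)$. Inside $(-1,1)$ it can visit only a finite moving set of points, and the position of this set is a free parameter.

\subsection{Transition kernels}
Let $S$ be the hyperbolic gamma function with periods $2\pi,\omega$ \cite{R97}, and let $Q=2\pi+\omega$. A sign $\pm$ in an argument denotes the product over both signs. Write $[y]=2\sin(\pi y/\omega)$ and $y'=\pi-y$.

The function $S$ is meromorphic and is positive on $(0,Q)$. Its poles are $-2\pi m-\omega n$ and its zeros are $Q+2\pi m+\omega n$, for integers $m,n\ge0$. It satisfies
\[
S(y+\omega)=2\sin(y/2)S(y),\qquad S(y+2\pi)=[y]S(y),\qquad S(y)S(Q-y)=1,
\]
and $|S(x+iv)|\asymp e^{|v|(2x-Q)/(4\omega)}$ as $|v|\to\infty$, locally uniformly in $x$. In particular $1/S(\pm2y)=-2[2y]\sin y$.

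We use the hyperbolic Askey--Wilson integral of Ruijsenaars \cite{R03} and Stokman \cite{St}, in the normalization of \cite[(63)]{SS}. If $\re a_j>0$ and $\Sigma=a_1+\dots+a_4$ satisfies $\re\Sigma<Q$, then
\begin{equation}\label{AW}
\int_0^\infty\frac{\prod_{j=1}^4S(a_j\pm iv)}{S(\pm2iv)}\frac{dv}{\sqrt{2\pi\omega}}=\frac{\prod_{j<k}S(a_j+a_k)}{S(\Sigma)}.
\end{equation}

Fix a real number $\vartheta_0$ and let $\vartheta_t=\vartheta_0+t$. The state space $\Omega_t$ is the union of
\[
\Omega^+=i(0,\infty),\qquad\Omega_t^0=(\vartheta_t+\omega\mathbb Z)\cap(0,\pi),\qquad\Omega^-=\pi+i(0,\infty).
\]
The cosine is real and injective on $\Omega_t$. Let $m_t$ be the measure which equals $dv/(\sqrt{2\pi\omega}\,S(\pm2iv))$, $v=\im y$, on $\Omega^\pm$ and gives mass $\sqrt{2\omega/\pi}\,\sin y$ to $y\in\Omega_t^0$. Let $h_t(y)$ equal $[\vartheta_t\pm y]$ on $\Omega^+$, $1$ on $\Omega^0_t$, and $[\vartheta_t'\pm y']$ on $\Omega^-$. Then $h_t>0$.

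For $0\le s<t\le T$, $r=t-s$, $z\in\Omega_s$ and $y\in\Omega_t$, define
\[
q_{s,t}(z,y)=\frac1{S(2r)}\begin{cases}
S(r\pm z\pm y),&z,y\in\Omega^+,\\
S(r\pm z'\pm y'),&z,y\in\Omega^-,\\
\dfrac{S(r+\pi\pm z\pm y')}{h_s(z)h_t(y)},&z\notin\Omega^-,\ y\notin\Omega^+.
\end{cases}
\]
If $z\in\Omega_s^0$ and $y\in\Omega_t^0$, we use the last line only for $y\ge z+r$. In all remaining cases $q_{s,t}=0$. The displayed values are positive, since the factors either come in conjugate pairs or have arguments in $(0,Q)$. Put
\[
\Psi_r(x,y)=x^2+y^2-2xy\cos r-\sin^2r.
\]

\begin{lemma}\label{LCK}
For $0\le s<t<u\le T$, $z\in\Omega_s$ and $w\in\Omega_u$,
\begin{equation}\label{CK}
\int q_{s,t}(z,y)q_{t,u}(y,w)\,m_t(dy)=q_{s,u}(z,w).
\end{equation}
Suppose $q_{s,u}(z,w)>0$, and let $y$ have the law obtained by normalizing the integrand. Then $\cos y$ is square integrable, and
\begin{gather}
E\cos y=\frac{\sin(u-t)\cos z+\sin(t-s)\cos w}{\sin(u-s)},\label{m1}\\
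\frac{E\Psi_{t-s}(\cos z,\cos y)}{\sin(t-s)\sin(t-s+\omega/2)}=\frac{\Psi_{u-s}(\cos z,\cos w)}{\sin(u-s)\sin(u-s+\omega/2)}.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
If $q_{s,u}(z,w)=0$, the integrand vanishes.

If $z,w\in\Omega^+$, then \eqref{CK} is \eqref{AW} with $a_1=t-s+z$, $a_2=t-s-z$, $a_3=u-t+w$, $a_4=u-t-w$. Replacing $a_1$ by $a_1+\omega$ multiplies the integrand and the integral by
\begin{equation}\label{shift}
2(\cos y-\cos a_1)\qquad\text{and}\qquad2\frac{\sin(t-s)}{\sin(u-s)}\big(\cos w-\cos(u-s+z)\big),
\end{equation}
respectively. This gives \eqref{m1}. Shifting both $a_1$ and $a_2$ gives \eqref{m2}, because $\Psi_r(\cos z,x)=(x-\cos(r+z))(x-\cos(r-z))$. The shifts are allowed since $2T+2\omega<Q$. The case $z,w\in\Omega^-$ is symmetric.

In the remaining cases $z\notin\Omega^-$ and $w\notin\Omega^+$. Keep $a_1,a_2$, and let $a_3=u-t+w'$, $a_4=u-t-w'$, $\vartheta=\vartheta_t$. Put
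\[
F(y)=S(a_1\pm y)S(a_2\pm y)S(a_3+\pi\pm y)S(a_4+\pi\pm y),
\]
and define $\widetilde F$ by exchanging $(a_1,a_2)$ with $(a_3,a_4)$. Then
\[
W(y):=[a_1-y][a_2-y]F(y)=[a_3-y'][a_4-y']\widetilde F(y').
\]
After multiplication by $h_s(z)h_u(w)S(a_1+a_2)S(a_3+a_4)$, formula \eqref{CK} becomes
\begin{multline}\label{master}
[\vartheta-a_1][\vartheta-a_2]\int_{\Omega^+}\frac{F(y)}{[\vartheta\pm y]}\,dm_t+\int_{\Omega_t^0}W\,dm_t+[\vartheta'-a_3][\vartheta'-a_4]\int_{\Omega^-}\frac{\widetilde F(y')}{[\vartheta'\pm y']}\,dm_t\\
=\frac{S(a_1+a_2)S(a_3+a_4)}{S(\Sigma)}\prod_{j\le2<k}S(\pi+a_j+a_k),
\end{multline}
with the omissions described below when $z$ or $w$ is real.

We first prove \eqref{master} for arbitrary $a_j$ with $\re a_j>0$ and $\re\Sigma<Q$. Let $I(\vartheta)$ be its left side for complex $\vartheta$, the middle term being a sum over $y\in\vartheta+\omega\mathbb Z$ with $0<\re y<\pi$. It has period $\omega$. Since $F$ is even, the integral over $\Omega^+$ equals
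\begin{equation}\label{cauchy}
\frac1{i\sqrt{2\pi\omega}}\int_{-i\infty}^{i\infty}F(y)\sin y\,\cot\frac{\pi(y-\vartheta)}\omega\,dy.
\end{equation}
When a point $y\in\vartheta+\omega\mathbb Z$ crosses the imaginary axis from left to right, \eqref{cauchy} drops by $\sqrt{2\omega/\pi}\,F(y)\sin y$. The resulting jump in $I$ is cancelled by the new term of the sum. The same happens on $\re y=\pi$, so $I$ extends to an entire function. For real $\vartheta$ with $\vartheta$ or $\vartheta'$ in $\omega\mathbb Z$, it agrees with the left side of \eqref{master} by dominated convergence.

Let $|\im\vartheta|\to\infty$. The terms of the sum are $O(e^{|\im\vartheta|(\re\Sigma/\omega-1)})$, which is $o(e^{2\pi|\im\vartheta|/\omega})$. Move the contour in \eqref{cauchy} slightly if a pole is near it, at the cost of at most one more such term. The integral then tends to zero, because the cotangent tends boundedly to a constant and $F(y)\sin y$ is odd and integrable. The integral over $\Omega^-$ is treated alike. So $I(\vartheta)=o(e^{2\pi|\im\vartheta|/\omega})$, and $I$ is constant by Liouville's theorem.

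To evaluate the constant, take real $a_j$ with $a_3>\pi$, and $\vartheta=\pi-a_3$. The third term of \eqref{master} vanishes. So does the sum, since each of its terms contains $S(2\pi+n\omega)$ with $n\ge1$. Also $S(a_3+\pi\pm y)=[\vartheta\pm y]S(a_3-\pi\pm y)$. Thus the first term is $[a_1+a_3-\pi][a_2+a_3-\pi]$ times the integral \eqref{AW} with parameters $a_1,a_2,a_3-\pi,a_4+\pi$. This is the right side of \eqref{master}. Analytic continuation gives \eqref{master} in the stated domain, which covers $z\in\Omega^+$, $w\in\Omega^-$.

If $z\in\Omega_s^0$, then $a_1\in\vartheta+\omega\mathbb Z$, and \eqref{CK} omits the integral over $\Omega^+$ and the terms with $y<a_1$. Keep $a_1$ fixed. The omitted terms vanish when $\re a_2>0$. The others are holomorphic for $\re a_2>-\min\{a_1,\pi\}$, so the identity extends to our parameters. The case $w\in\Omega_u^0$ is symmetric. If both cases occur, then $a_1+a_3\le\pi$ and $\pi+a_2+a_4>0$, so both continuations can be made together.

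The same argument applies after $a_1$, or both $a_1$ and $a_2$, are increased by $\omega$. The effect on the integrand and on the right side of \eqref{master} is as in \eqref{shift}, with both signs reversed. Hence \eqref{m1} and \eqref{m2} hold in all cases.
\end{proof}

\subsection{The processes}
The set $\{K\le0\}$ is now empty, a point, or a filled ellipse.

\begin{proposition}\label{Pell}
Let $\sigma=\tau$ and $|1-\gamma|<2\sigma$. Suppose that $\{K\le0\}$ has interior points and lies in the quadrant $a>0>b$. Then there are uncountably many Markov quadratic harnesses with distinct laws. The hypothesis holds for a non-empty open set of $(\eta,\theta)$.
\end{proposition}

\begin{proof}
The ellipse $\{\Psi_T\le0\}$ is inscribed in $[-1,1]^2$. So the hypothesis, which is an open condition, says that
\[
K(a,b)=\sigma\kappa^{-2}\Psi_T(x_0+\kappa b,x_1+\kappa a)\quad\text{with }x_0>1,\ x_1<-1,\ \kappa>0.
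\]
Every such pair $x_0,x_1$ occurs, with $\kappa^2=\sigma\Psi_T(x_0,x_1)$.

Choose $z\in\Omega^+$ and $w\in\Omega^-$ with $\cos z=x_0$, $\cos w=x_1$. By \eqref{CK}, the densities
\[
q_{0,t_1}(z,y_1)q_{t_1,t_2}(y_1,y_2)\cdots q_{t_n,T}(y_n,w)/q_{0,T}(z,w)
\]
define a Markov process $(y_t)_{0\le t\le T}$ from $z$ to $w$. Let $\hat t=\sin t/\sin(T-t)$ and
\[
\kappa X_{\hat t}=\frac{\sin T}{\sin(T-t)}\cos y_t-x_0-\hat tx_1,\qquad0\le t<T.
\]
This change of variables takes the function $f(t)=A\cos t+B\sin t$ with $f(0)=x_0+\kappa b$, $f(T)=x_1+\kappa a$ to the line $a\hat t+b$. Hence \eqref{m1} gives \eqref{LR}. With $u=T$ it shows that $X$ is a centered martingale.

For such $f$ we have $\Psi_{t-s}(f(s),f(t))/\sin^2(t-s)=A^2+B^2-1$, a fixed multiple of $K(a,b)$. From $\arg(1+\hat te^{iT})=t$ we get
\[
\frac{d(\hat s,\hat t)}{\hat t-\hat s}=1-\sigma\cos T+\sigma\sin T\cot(t-s)=|1-\sigma e^{-iT}|\,\frac{\sin(t-s+\omega/2)}{\sin(t-s)}.
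\]
In the new time, \eqref{m2} therefore reads
\[
\frac{t-s}{d(s,t)}E\big(K(\Delta_{s,t},\widetilde\Delta_{s,t})\big|\G_{s,u}\big)=\frac{u-s}{d(s,u)}K(\Delta_{s,u},\widetilde\Delta_{s,u}).
\]
By \eqref{LR}, the conditional expectation equals $K(\Delta_{s,u},\widetilde\Delta_{s,u})+c_s\Var(X_t|\G_{s,u})/(t-s)^2$. Since $c_s>0$ and $(u-s)d(s,t)-(t-s)d(s,u)=c_s(u-t)$, we obtain \eqref{QV}. Similarly, \eqref{m2} on $[0,T]$ reads $\frac t{t+\tau}EK(X_t/t,0)=1$. This gives $EX_t^2=t$, and \eqref{cov} follows.

The parameters do not depend on $\vartheta_0$. But the set of atoms of $y_t$ is $\Omega_t^0$, so different $\vartheta_0\in(0,\min\{\omega,\pi\})$ give different laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{Pell} settles the case $|1-\gamma|<2\sigma$.

Let $\gamma=1+2\sigma$. In the construction above take $T=\pi-\eps$, $x_0=-x_1=\cosh\eps$ and $\vartheta_{T/2}=\pi/2+\eps\zeta_0$. As $\eps\downarrow0$,
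\[
\omega/\eps\to h:=\frac{2\sigma}{1+\sigma},\qquad\kappa/\eps^2\to\frac{\sqrt{5\sigma}}2,\qquad\eta=-\theta\to2\sqrt{\sigma/5}.
\]
The laws of $X_1$ are tight, since $EX_1^2=1$. The atom $y_{T/2}=\pi/2+\eps\zeta$ corresponds in the limit to $X_1=-2\zeta/\sqrt{5\sigma}$, and the images of $\Omega^\pm$ escape to infinity. The ratio of consecutive masses in $\Omega^0_{T/2}$ is
\[
\frac{W(y+\omega)\sin(y+\omega)}{W(y)\sin y}=\frac{\sin(y+\omega)}{\sin y}\left|\frac{\sin(y+a_1)}{\sin(y+\omega-a_1)}\right|^2,\qquad a_1=T/2+i\eps.
\]
So $X_1$ converges in law to $-2\zeta/\sqrt{5\sigma}$, where $\zeta$ has the law $\nu$ on $\zeta_0+h\mathbb Z$ determined by
\[
\big((\zeta+h+\tfrac12)^2+1\big)\nu(\zeta+h)=\big((\zeta-\tfrac12)^2+1\big)\nu(\zeta).
\]
In particular $\nu(\zeta)=O(|\zeta|^{-3-1/\sigma})$. Multiplying the recurrence by $\zeta+h/2$ and summing gives $(2-h)E\zeta^2=5h/4$, that is, $E\zeta^2=5\sigma/4$.

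The limit of $X_1$ thus has second moment $1$, so $X_1^2$ is uniformly integrable as $\eps\downarrow0$. Lemma \ref{Llim} yields a quadratic harness with $\gamma=1+2\sigma$. Its parameters do not depend on $\zeta_0$, while the support of $X_1$ determines $\zeta_0$ modulo $h$.

Finally, let $\gamma=-1$ and $\st=1$. Here the known two-valued harnesses (see \cite{BM}) suffice. For $\beta\in\mathbb R$ and $\alpha=\sigma\beta$, Theorem \ref{T1} and Lemma \ref{Lminus} give a quadratic harness with parameters $(\alpha,\beta,0,0,-1)$ and $X_t^2=(\alpha t+\beta)X_t+t$. The equivalence of \eqref{QV2} and \eqref{Y} holds for all $\sigma,\tau$. So each of these processes is also a quadratic harness with parameters $(0,0,\sigma,\tau,-1)$.
\end{proof}

\begin{remark}
Outside \eqref{range} we have not determined the exact sets of $(\eta,\theta)$ for which a quadratic harness exists or is unique.
\end{remark}

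\end{document}
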